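\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hp}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\Eis}{{\mathcal E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Double-loop networks]{Double-loop networks:\\ Minimal diameter and closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D(N)$ be the least diameter, over all $s$, of the directed graph on
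$\Z/N\Z$ with arcs $x\to x+1$ and $x\to x+s$. Wong and Coppersmith proved in
1974 that $D(N)\geq\sqrt{3N}-2$. The best upper bounds valid for all large
$N$, due to Hwang and Xu and to R{\o}dseth, have the form
$\sqrt{3N}+O(N^{1/4})$. We show that $1/4$ is not the true exponent, by
proving that $D(N)=\sqrt{3N}+O_\eps(N^{2/9+\eps})$ for every $N$. The diameter
is essentially the covering radius of a triangle, and we construct thin
lattice coverings of prescribed determinant from closed geodesics passing very
near a corner of the modular surface. A sieve and a pigeonhole argument in the
Eisenstein integers ensure that one of these lattices belongs to a network.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $N\geq 2$ and $s$ be integers. The {\em double-loop network} with
parameters $N$ and $s$ is the directed graph with vertex set $\Z/N\Z$ and arcs
$x\to x+1$, $x\to x+s$. Its diameter is
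\begin{equation*}
\diam(N,s)=\max_{x\in\Z}\,\min\{i+j: i,j\in\Z_{\geq0},\ i+sj\equiv x \bmod N\},
\end{equation*}
and we are interested in the size of
\begin{equation*}
D(N)=\min_s\diam(N,s).
\end{equation*}

This problem goes back to Wong and Coppersmith \cite{WC}, who showed that
\begin{equation}
D(N)\geq\sqrt{3N}-2.
\label{eq:lower}
\end{equation}
It has a large literature, surveyed in \cite{BCH} and \cite{Hwang}. Many
infinite families of $N$ are known for which \eqref{eq:lower} is sharp up to
rounding, see, e.g., \cite{FYAV, EH}. On the other hand, Coppersmith observed
that $D(N)-\sqrt{3N}\gg(\log N)^{1/4}$ for infinitely many $N$ (see
\cite{Hwang}). For arbitrary $N$, Hwang and Xu \cite{HX} constructed networks
of diameter at most $\sqrt{3N}+2(3N)^{1/4}+O(1)$, and in 1996 R{\o}dseth
\cite{Rodseth} improved this to
\begin{equation}
D(N)\leq\sqrt{3N}+(3N)^{1/4}+O(1).
\label{eq:rodseth}
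\end{equation}
To our knowledge, it has remained open whether the error term in
\eqref{eq:rodseth} has the correct order of magnitude. Our main result shows
that it does not.

\begin{theorem} Let $\eps>0$. Then for every $N\geq2$
\begin{equation*}
D(N)=\sqrt{3N}+O_\eps\left(N^{\frac29+\eps}\right).
\end{equation*}
\label{thm:main}
\end{theorem}

\noindent
There is no condition on the factorization of $N$. The implied constant is
ineffective, because we use Siegel's theorem. We do not determine the maximal
order of $D(N)-\sqrt{3N}$, and a large gap to the logarithmic lower bound
remains.

The theorem can also be read as a statement on lattice coverings. Let $\Delta$
be the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. For a lattice
$\Lambda\subset\R^2$ let $\mu(\Delta,\Lambda)$ be the covering radius, i.e.,
the least $\mu>0$ with $\mu\Delta+\Lambda=\R^2$, and put
\begin{equation*}
\Lambda_{N,s}=\{(i,j)\in\Z^2: i+sj\equiv0\bmod N\}.
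\end{equation*}
By a theorem of F\'ary \cite{Fary}, the thinnest lattice covering by triangles
has density $3/2$.

\begin{corollary} Let $\eps>0$. For every $N\geq2$ there is an $s$ such that
the covering $\mu(\Delta,\Lambda_{N,s})\,\Delta+\Lambda_{N,s}$ has density
$3/2+O_\eps(N^{-5/18+\eps})$.
\label{cor:main}
\end{corollary}

The proof of Theorem~\ref{thm:main} starts from Kannan's \cite{Kannan}
principle that extremal problems on non-negative integral combinations are
covering problems for a simplex; for its use with circulant graphs see
\cite{MS}. We reduce the covering problem to finding a representation by an
indefinite ternary quadratic form in which one variable is small. This is a
small scale case of Duke's theorem \cite{Duke} on closed geodesics. Humphries
\cite[Theorem 1.24]{Humphries}, building on work of Young \cite{Young}, proved
that the closed geodesics of odd fundamental discriminant $m$ equidistribute
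in discs of radius $m^{-1/18+\eps}$ on the modular surface. Ternary forms with
a small variable were treated along these lines by Humphries and
Radziwi{\l}{\l} \cite{HR} and, for general discriminants, by Baier
\cite{Baier}. Our Proposition~\ref{prop:equi} follows their method, with the
difference that we have to impose congruence conditions to a growing modulus
(compare \cite{LMY, HN}).

These congruences are needed because a sublattice of index $N$ in $\Z^2$ need
not be of the form $\Lambda_{N,s}$. There is an obstruction at each prime
factor of $N$, and equidistribution controls only the small ones. To remove
the large ones, we work with solutions that come in large families on which
the covering bound is constant, and we show that a large prime spoils at most
three members of a family.

Section~\ref{covering} contains the reduction to a Diophantine equation. In
Section~\ref{geodesics} we prove the equidistribution result and state the
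facts on $L$-functions on which it rests. The proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are given in the last
section.
\bigskip

\section{Diameter and covering radius}
\label{covering}

Let $z\in\Z^2$, $u\in[0,1)^2$ and $v\in\Lambda_{N,s}$. The point $z+u-v$ has
non-negative coordinates if and only if $z-v$ has. Minimizing the coordinate
sum over such $v$, and taking the supremum over $z$ and $u$, we get the
well-known analogue of Kannan's identity,
\begin{equation}
\mu(\Delta,\Lambda_{N,s})=\diam(N,s)+2.
\label{eq:kannan}
\end{equation}
We estimate this quantity by means of the classical L-shaped tiles of
\cite{WC, FYAV}.

\begin{lemma} Let $l,h,x,y$ be integers with $0\leq x,y<\min(l,h)$,
$lh-xy=N$ and $\gcd(h,y)=1$. Then
\begin{equation*}
D(N)\leq l+h-\min(x,y)-2.
\end{equation*}
\label{lem:L}
\end{lemma}

\begin{proof} The lattice $\Lambda$ with basis $(l,-y)$, $(-x,h)$ has index
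$N$ in $\Z^2$. Since $\gcd(h,y)=1$, it contains a vector $(-s,1)$. Hence
$(1,0)$ generates $\Z^2/\Lambda$, and $\Lambda=\Lambda_{N,s}$. In a given
coset of $\Lambda$ choose $(i,j)\in\Z_{\geq0}^2$ with $i+j$ minimal. The
lattice vectors $(l,-y)$, $(-x,h)$ and $(l-x,h-y)$ have positive coordinate
sums, so subtracting any of them from $(i,j)$ produces a negative coordinate.
Thus $i<l$ and $j<h$, and moreover $i<l-x$ or $j<h-y$. The bound follows.
\end{proof}

The ideal shape is $l=h=2x=2y$. It has a threefold symmetry, which becomes
visible in the Eisenstein integers. Let
\begin{equation*}
\zeta=e^{\pi i/3},\qquad \OO=\Z[\zeta],\qquad \vartheta=\sqrt{-3}=2\zeta-1.
\end{equation*}
We identify $\OO$ with $\Z^2$ through the basis $1,\zeta$. To
$\alpha=a+b\zeta$ and $\beta=a'+b'\zeta$ in $\OO$ we attach the map
$v\mapsto\alpha v+\beta\overline v$, with matrix
\begin{equation}
K=(k_{ij})=\begin{pmatrix} a+a' & a'+b'-b\\ b+b' & a+b-a'\end{pmatrix}.
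\label{eq:K}
\end{equation}
It has trace $\alpha+\overline\alpha$ and determinant $|\alpha|^2-|\beta|^2$,
and
\begin{equation}
k_{11}-2k_{12}+2k_{21}-k_{22}=3b.
\label{eq:b}
\end{equation}

\begin{definition} Let $E$ be a positive integer coprime to $6N$. We denote by
$\mathcal S=\mathcal S(N,E)$ the set of all $(\alpha,\beta)\in\OO^2$ with
\begin{equation*}
\alpha+\overline\alpha=E,\qquad |\alpha|^2-|\beta|^2=3N,\qquad
\alpha\equiv\beta\bmod\vartheta.
\end{equation*}
A pair in $\mathcal S$ is called \emph{bad at} a prime $p\mid N$ if
$\beta\equiv\omega\overline\alpha\bmod p$ for some $\omega\in\OO$ with
$\omega^3=1$.
\end{definition}

Throughout we write $m=E^2-12N$. For a pair in $\mathcal S$ we have
$\alpha=(E+b\vartheta)/2$, and so
\begin{equation}
4|\beta|^2-3b^2=m.
\label{eq:ternary}
\end{equation}

\begin{lemma}\hfill
\begin{itemize}
\item[{\rm i)}] The map \eqref{eq:K} is a bijection from $\mathcal S$ onto the
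set of integral matrices $K$ with trace $E$, determinant $3N$ and
$K(1,1)^\intercal\equiv0\bmod3$.
\item[{\rm ii)}] For $(\alpha,\beta)\in\mathcal S$ and a prime $p\mid N$, at
most one cube root of unity $\omega$ satisfies
$\beta\equiv\omega\overline\alpha\bmod p$.
\end{itemize}
\label{lem:S}
\end{lemma}

\begin{proof} Both row sums of \eqref{eq:K} are congruent to $a-b-a'+b'$
modulo $3$. Since $\zeta\equiv-1\bmod\vartheta$, they are divisible by $3$ if
and only if $\alpha\equiv\beta\bmod\vartheta$. Conversely, if both row sums of
an integral matrix are divisible by $3$, then \eqref{eq:b} defines an integer
$b$, and $k_{21},k_{12},k_{11}$ determine in turn integers $b',a',a$ for which
\eqref{eq:K} holds. This proves i).

The difference of two distinct cube roots of unity is a unit multiple of
$\vartheta$. Two solutions in ii) would therefore give
$\vartheta\alpha\equiv0\bmod p$. Then $p\mid\alpha$ if $p\neq3$, and
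$\vartheta\mid\alpha$ if $p=3$. In both cases $p\mid E$, a contradiction.
\end{proof}

\begin{lemma} Let $N$ be sufficiently large and $0<m\leq N^{3/4}$. Suppose
that $(\alpha,\beta)\in\mathcal S$ satisfies $|b|\leq\sqrt m$ and is not bad
at any prime $p\geq5$ dividing $N$. Then
\begin{equation*}
D(N)\leq\frac{E+|b|}{2}-2.
\end{equation*}
\label{lem:reduction}
\end{lemma}

\begin{proof} Cube roots of unity are congruent to $1$ modulo $\vartheta$, so
multiplying $\beta$ by one of them preserves the hypotheses. By
Lemma~\ref{lem:S} ii), each of the primes $2$ and $3$ rules out at most one of
the three choices, and we may assume that
\begin{equation}
\beta\not\equiv\overline\alpha\bmod p\quad\text{for all primes }p\mid N.
\label{eq:good}
\end{equation}
Define $l,h,x,y$ by
\begin{equation*}
K=\begin{pmatrix} l&-x\\-y&h\end{pmatrix}
\begin{pmatrix}2&1\\1&2\end{pmatrix}
=\begin{pmatrix}2l-x&l-2x\\h-2y&2h-y\end{pmatrix}.
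\end{equation*}
They are integers, because the row sums of $K$ are divisible by $3$. The
determinant, the trace and \eqref{eq:b} give
\begin{equation*}
lh-xy=N,\qquad 2l+2h-x-y=E,\qquad x-y=b,
\end{equation*}
so that $l+h-\min(x,y)=(E+|b|)/2$. By \eqref{eq:ternary} we have
$|\beta|\leq\sqrt m$. Hence $K$ differs from $E/2$ times the identity by
$O(\sqrt m)$, and $l,h=E/3+O(\sqrt m)$, $x,y=E/6+O(\sqrt m)$. In particular,
$0\leq x,y<\min(l,h)$.

Finally, a prime $p$ dividing $h$ and $y$ divides $N$ and the second row of
$K$. In view of \eqref{eq:K}, this means
$\beta\equiv a+b-b\zeta=\overline\alpha\bmod p$, contrary to \eqref{eq:good}.
So Lemma~\ref{lem:L} applies.
\end{proof}
\bigskip

\section{Closed geodesics in small discs}
\label{geodesics}

In this section $m=E^2-12N$ is positive and not a square. Note that
$m\equiv1\bmod4$. The map
\begin{equation*}
K\mapsto F_K,\qquad F_K(v)=\det(v,Kv),\quad\text{i.e.,}\quad
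F_K=[k_{21},\,k_{22}-k_{11},\,-k_{12}],
\end{equation*}
is a bijection from the set $\mathcal M$ of integral matrices of trace $E$ and
determinant $3N$ onto the set of all integral binary quadratic forms of
discriminant $m$, primitive or not. For $g\in\SL_2(\Z)$ we have
$F_{g^{-1}Kg}=F_K\circ g$. A form $F=[A,B,C]$ of discriminant $m$ defines the
geodesic
\begin{equation*}
S_F=\{z\in\Hp: A|z|^2+B\operatorname{Re}z+C=0\}
\end{equation*}
in the hyperbolic plane $\Hp$. We have $S_{F\circ g}=g^{-1}S_F$ and
\begin{equation*}
\sinh\dist(z,S_F)=\frac{\left|A|z|^2+B\operatorname{Re}z+C\right|}
{\sqrt m\,\operatorname{Im}z}.
\end{equation*}
Let $\rho=e^{2\pi i/3}$. If $K$ comes from a pair in $\mathcal S$, then
\eqref{eq:b} shows that
\begin{equation}
\sinh\dist(\rho,S_{F_K})=\frac{|2A-B+2C|}{\sqrt{3m}}=|b|\,\sqrt{3/m}.
\label{eq:dist}
\end{equation}

Fix $0<\eta<1/100$ and a smooth function $\Phi:[0,\infty)\to[0,1]$, supported
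in $[0,1]$, with $\Phi(0)=1$. We put
\begin{equation*}
R=m^{-\frac1{18}+\eta},\qquad
k(z,z')=\Phi\left(\frac{\sinh^2(\dist(z,z')/2)}{\sinh^2(R/2)}\right),
\end{equation*}
and give $K\in\mathcal M$ the weight
\begin{equation*}
w(K)=\int_{S_{F_K}}k(\rho,z)\,\frac{|\mathrm dz|}{\operatorname{Im}z}\geq0.
\end{equation*}
By \eqref{eq:dist}, the weight of a pair $(\alpha,\beta)\in\mathcal S$ depends
only on $\alpha$, and
\begin{equation}
w>0\quad\text{implies}\quad |b|\leq R\sqrt m=m^{\frac49+\eta}.
\label{eq:support}
\end{equation}
For squarefree $q$ let $\psi(q)=\prod_{p\mid q}(p+1)$. All exponents written
as $O(1)$ are bounded by an absolute constant.

\begin{proposition} There is a number $X>0$, depending only on $m$, $\eta$ and
$\Phi$, with the following property. Let $q$ be odd, squarefree and coprime to
$m$, let $\lambda^2-E\lambda+3N\equiv0\bmod q$, and let $v\in\Z^2$ be non-zero
modulo every prime factor of $q$. Then
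\begin{equation*}
\sum_{\substack{K\in\mathcal M\\ Kv\equiv\lambda v\bmod q}}w(K)
=X\left(\frac1{\psi(q)}+O_{\eta,\Phi}\left(q^{O(1)}m^{-\eta}\right)\right).
\end{equation*}
\label{prop:equi}
\end{proposition}

The proof needs some preparation. Let $\Gamma=\Gamma_0(q)/\{\pm1\}$. For
$r^2\equiv m\bmod4q$ let $\FF_q(m,r)$ be the $\Gamma$-invariant set of forms
$[A,B,C]$ of discriminant $m$ with $q\mid A$ and $B\equiv r\bmod2q$. For a
continuous function $\phi$ on $\Gamma\backslash\Hp$ put
\begin{equation*}
W^q_{m,r}(\phi)=\sum_{F\in\FF_q(m,r)/\Gamma}\ \int_{\Gamma_F\backslash S_F}
\phi(z)\,\frac{|\mathrm dz|}{\operatorname{Im}z},
\end{equation*}
where $\Gamma_F$ is the stabilizer of $F$. These periods have three standard
properties (cf.\ \cite[Chapters I and II]{GKZ}).

\smallskip
(a) {\em If $q_1\mid q$ and $\phi$ is $\Gamma_0(q_1)$-invariant, then
$W^q_{m,r}(\phi)=W^{q_1}_{m,r}(\phi)$.} Indeed, $F_K\in\FF_q(m,r)$ means that
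$(1,0)^\intercal$ is an eigenvector of $K$ modulo $q$ with eigenvalue
$(E-r)/2$. As $\gcd(m,q)=1$, this eigenvalue has exactly one eigenline modulo
each $p\mid q$, and the line is preserved by all matrices commuting with $K$.
So the classes at the two levels correspond bijectively and have the same
stabilizers.

\smallskip
(b) {\em If $\delta\mid q$ and $\phi$ is $\Gamma_0(q/\delta)$-invariant, then
$W^q_{m,r}(\phi(\delta\,\cdot))=W^q_{m,r'}(\phi)$, where
$r'\equiv-r\bmod\delta$ and $r'\equiv r\bmod 2q/\delta$.} This is because the
Atkin--Lehner involution attached to $\delta$ takes $\phi$ to
$\phi(\delta\,\cdot)$ and $\FF_q(m,r)$ to $\FF_q(m,r')$.

\smallskip
(c) {\em Write $m=df^2$ with $d$ a fundamental discriminant, let $\chi_d$ be
its character, and let $r_0f\equiv r\bmod2q$. If $\phi$ is an eigenfunction of
the Hecke operators of index prime to $q$, with normalized eigenvalues
$\lambda_\phi(n)$, then}
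\begin{equation}
W^q_{m,r}(\phi)=W^q_{d,r_0}(\phi)\sum_{n\mid f}\mu(n)\chi_d(n)
(f/n)^{1/2}\lambda_\phi(f/n).
\label{eq:hecke}
\end{equation}
Here $\mu(n)$ is the M\"obius function. To see this, let $p\nmid2q$ be a prime
and let $G$ be a form of discriminant $m_1p^2$. We count the sublattices of
index $p$ in $\Z^2$ on which $G$ is divisible by $p^2$. There is one if
$p\nmid G$, there are $1+(\frac{m_1}p)$ if $p\mid G$ and $p^2\nmid G$, and
there are $p+1$ if $p^2\mid G$. Consequently
\begin{equation*}
\sqrt p\,\lambda_\phi(p)\,W^q_{m_1,r_1}(\phi)=W^q_{m_1p^2,r_1p}(\phi)
+\Big(\frac{m_1}p\Big)W^q_{m_1,r_1}(\phi)+p\,W^q_{m_1/p^2,r_1/p}(\phi),
\end{equation*}
where $r_1/p$ is taken modulo $2q$ and the last term is absent if
$p^2\nmid m_1$. Now \eqref{eq:hecke} follows by induction on $f$.

\smallskip
Next we list the deep results that we use. Let $d>1$ be an odd fundamental
discriminant such that all prime factors of $q$ split in
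$\mathbb Q(\sqrt d)$. Let $u$ run through the Hecke--Maass newforms of weight
$0$, trivial character and level $q_u\mid q$, normalized in
$L^2(\Gamma_0(q_u)\backslash\Hp)$, with Laplace eigenvalue $1/4+t_u^2$. The
central values below are non-negative.

\smallskip
(L1) Waldspurger's formula, in the explicit form of \cite{Popa} and
\cite[Section 6]{HN}, together with Stirling's formula and the lower bound for
$L(1,\mathrm{sym}^2u)$ in \cite{HL}, gives
\begin{equation*}
|W^{q_u}_{d,r}(u)|^2\ll_\eps q^{O(1)}\,d^{1/2}\,(1+|t_u|)^{-1+\eps}\,
L(\tfrac12,u)\,L(\tfrac12,u\times\chi_d).
\end{equation*}

(L2) By a theorem of Andersen and Wu \cite[Theorem 4.1]{AW}, which extends the
cubic moments of \cite{CI, Young} to arbitrary level, there is an absolute
constant $T_0$ such that for $T\geq T_0$
\begin{equation*}
\sum_{T<|t_u|\leq2T}L(\tfrac12,u\times\chi_d)^3\ll_\eps
q^{O(1)}(dT^2)^{1+\eps}.
\end{equation*}
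For $|t_u|\leq T_0$ we only need the bound
$L(\frac12,u\times\chi_d)\ll_\eps q^{O(1)}d^{3/8+\eps}$ of Blomer and Harcos
\cite[Theorem 2]{BH}.

\smallskip
(L3) We have $L(\frac12+it,\chi_d)\ll_\eps(d(1+|t|))^{1/6+\eps}$ by
\cite{Young}, and $|\lambda_u(p)|\leq p^{7/64}+p^{-7/64}$ for $p\nmid q_u$ by
\cite{KS}.

\smallskip
Let $(u_j)$ be an orthonormal basis of Maass cusp forms for $\Gamma$, with
spectral parameters $t_j$, and let $\Eis_{\mathfrak a}(z,s)$ be the Eisenstein
series attached to the cusps $\mathfrak a$ of $\Gamma$.

\begin{lemma} Let $T\geq1$ and $W=W^q_{m,r}$. Then
\begin{equation*}
\begin{split}
\sum_{|t_j|\leq T}|W(u_j)|^2&+\sum_{\mathfrak a}\int_{-T}^T
\left|W\left(\Eis_{\mathfrak a}(\cdot,\tfrac12+it)\right)\right|^2\mathrm dt\\
&\ll_\eps q^{O(1)}\left(m^{5/6}\,T+m^{7/8}\right)(mT)^\eps.
\end{split}
\end{equation*}
\label{lem:periods}
\end{lemma}

\begin{proof} The cuspidal space is the orthogonal sum, over the newforms $u$,
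of the spans of the functions $u(\delta\,\cdot)$ with $\delta\mid q/q_u$.
Their Gram matrix is
\begin{equation*}
\psi(q/q_u)\bigotimes_{p\mid q/q_u}
\begin{pmatrix}1&c_p\\c_p&1\end{pmatrix},\qquad
c_p=\frac{\sqrt p\,\lambda_u(p)}{p+1}
\end{equation*}
(cf.\ \cite[Section 2]{ILS}). By (L3) we have $|c_p|\leq9/10$ for $p\geq3$, so
its eigenvalues are at least $q^{-3}$. Hence the span belonging to $u$
contributes at most $q^3\sum_\delta|W(u(\delta\,\cdot))|^2$ to the first sum.
The sum in \eqref{eq:hecke} is $O(f^{2/3})$ by (L3). Therefore (a), (b), (c)
and (L1) show that the first sum is
\begin{equation}
\ll_\eps q^{O(1)}f^{4/3}d^{1/2}\sum_{|t_u|\leq T}(1+|t_u|)^{-1+\eps}
L(\tfrac12,u)\,L(\tfrac12,u\times\chi_d).
\label{eq:cusp}
\end{equation}
For $U\geq1$ there are $O(q^{O(1)}U^2)$ newforms with $|t_u|\leq2U$. By the
approximate functional equation and the spectral large sieve (see
\cite[Chapters 5 and 7]{IK}), the sum of $L(\frac12,u)^2$ over these forms is
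$O_\eps(q^{O(1)}U^{2+\eps})$. H\"older's inequality with exponents $6,2,3$
and (L2) now give, for $U\geq T_0$,
\begin{equation*}
\sum_{U<|t_u|\leq2U}L(\tfrac12,u)\,L(\tfrac12,u\times\chi_d)
\ll_\eps q^{O(1)}d^{1/3+\eps}U^{2+\eps}.
\end{equation*}
The forms with $|t_u|\leq T_0$ contribute $O_\eps(q^{O(1)}d^{3/8+\eps})$ to
the sum in \eqref{eq:cusp}. So \eqref{eq:cusp} is
$\ll_\eps q^{O(1)}f^{4/3}(d^{5/6}T+d^{7/8})(dT)^\eps$, which suffices since
$m=df^2$.

Let $\Eis$ be the Eisenstein series for $\SL_2(\Z)$ and $s=\frac12+it$. As $q$
is squarefree, $\Eis_{\mathfrak a}(z,s)$ is a linear combination of the
functions $\Eis(\delta z,s)$, $\delta\mid q$, with coefficients
$O(q^{O(1)})$; see \cite[Section 3]{CI}. By Hecke's classical formula,
$W^1_{d,1}(\Eis(\cdot,s))$ is a constant multiple of
\begin{equation*}
d^{s/2}\,\frac{\Gamma(s/2)^2}{\Gamma(s)}\,
\frac{\zeta(s)L(s,\chi_d)}{\zeta(2s)},
\end{equation*}
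where for the moment $\Gamma$ and $\zeta$ are the gamma and zeta functions. By
(L3), Weyl's bound for $\zeta(s)$ and $1/\zeta(2s)\ll_\eps(1+|t|)^\eps$, the
square of its modulus is $O_\eps(d^{5/6+\eps})$ uniformly in $t$. Using (a),
(b) and (c) as before, we find that the Eisenstein series contribute
$O_\eps(q^{O(1)}m^{5/6+\eps}T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}] Choose $g\in\SL_2(\Z)$
whose first column is congruent to $v$ modulo $q$, and put $r=E-2\lambda$ and
$z_0=g^{-1}\rho$. Then $r^2\equiv m\bmod4q$, and $Kv\equiv\lambda v\bmod q$
holds if and only if $F_K\circ g\in\FF_q(m,r)$. By unfolding, the sum in the
proposition equals $W(\phi)$, where $W=W^q_{m,r}$ and
\begin{equation*}
\phi(z)=\sum_{\gamma\in\Gamma}k(z_0,\gamma z).
\end{equation*}
Let $\widehat k$ be the Selberg transform of $k$. Since
$\Gamma\backslash\Hp$ has area $\pi\psi(q)/3$, the spectral expansion of
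$\phi$ (see \cite[Chapter 7]{Iwaniec}) yields
\begin{equation}
\begin{split}
W(\phi)={}&\frac{3\,\widehat k(i/2)\,W(1)}{\pi\psi(q)}
+\sum_j\widehat k(t_j)\,\overline{u_j(z_0)}\,W(u_j)\\
&+\frac1{4\pi}\sum_{\mathfrak a}\int_\R\widehat k(t)\,
\overline{\Eis_{\mathfrak a}(z_0,\tfrac12+it)}\,
W\left(\Eis_{\mathfrak a}(\cdot,\tfrac12+it)\right)\mathrm dt.
\end{split}
\label{eq:spectral}
\end{equation}
We set $X=\frac3\pi\widehat k(i/2)W(1)$, which is independent of $q$ and $r$
by (a). Here $\widehat k(i/2)$ is the integral of $k(z_0,\cdot)$ over $\Hp$,
and so it is $\gg R^2$. The class number formula and Siegel's theorem give
$W(1)\gg_\eps m^{1/2-\eps}$. Thus
\begin{equation}
X\gg_\eps R^2m^{1/2-\eps}.
\label{eq:X}
\end{equation}

Two more estimates are required. Applying the Laplacian $n$ times to
$k(z_0,\cdot)$ gives a function of size $O_n(R^{-2n})$ on a disc of area
$O(R^2)$. The spherical functions are bounded by $1$, and hence, for real $t$
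and for $t\in i[-\frac12,\frac12]$,
\begin{equation}
\widehat k(t)\ll R^2(1+R|t|)^{-4}.
\label{eq:decay}
\end{equation}
Furthermore, for $T\geq1$ and uniformly in $q$,
\begin{equation}
\sum_{|t_j|\leq T}|u_j(z_0)|^2+\sum_{\mathfrak a}\int_{-T}^T
|\Eis_{\mathfrak a}(z_0,\tfrac12+it)|^2\,\mathrm dt\ll T^2.
\label{eq:weyl}
\end{equation}
For this, sum over $\Gamma$ the translates of the characteristic function of
the disc with center $z_0$ and radius $c/T$, where $c$ is a small absolute
constant. Since $z_0\in\SL_2(\Z)\rho$, the resulting function is bounded by
$3$ and has squared norm $O(T^{-2})$. The Selberg transform of the disc is
$\gg T^{-2}$ for $|t|\leq T$, so \eqref{eq:weyl} follows from Bessel's
inequality.

We split the last two terms of \eqref{eq:spectral} into dyadic ranges and
apply the Cauchy--Schwarz inequality. By \eqref{eq:decay}, \eqref{eq:weyl} and
Lemma~\ref{lem:periods}, their total is
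\begin{equation*}
\begin{split}
&\ll_\eps q^{O(1)}R^2m^\eps\left(m^{5/12}R^{-3/2}+m^{7/16}R^{-1}\right)\\
&=q^{O(1)}R^2m^{1/2+\eps}\left(m^{-3\eta/2}+m^{-\eta-1/144}\right).
\end{split}
\end{equation*}
In view of \eqref{eq:X}, the choice $\eps=\eta/4$ completes the proof.
\end{proof}
\bigskip

\section{Networks of small diameter}
\label{sieve}

It remains to find a pair in $\mathcal S$ which has positive weight and is not
bad at any prime $p\geq5$.

\begin{proof}[Proof of Theorem \ref{thm:main}] By \eqref{eq:lower}, only the
upper bound has to be shown. Fix $0<\eta<\min(\eps,1/100)$, let $N$ be
sufficiently large, and put $L=\log N$ and $\kappa=\lceil3\log_2L\rceil$.

\smallskip
{\em Step 1: auxiliary primes.} Since $N$ has $O(L)$ prime factors, there are
distinct primes $\ell_1,\dots,\ell_\kappa\leq L^2$ which are congruent to $1$
modulo $3$ and do not divide $N$. Their product satisfies
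\begin{equation*}
P=\ell_1\cdots\ell_\kappa\leq\exp\left(O((\log L)^2)\right).
\end{equation*}
Write $\ell_i=\pi_i\overline{\pi_i}$ in $\OO$, with the sign chosen such that
$\pi_i\equiv1\bmod\vartheta$. Let $\mathcal P$ be the set of products
$\Pi=\pi_1'\cdots\pi_\kappa'$ with $\pi_i'\in\{\pi_i,\overline{\pi_i}\}$. It
has $2^\kappa\geq L^3$ elements, and all of them satisfy $|\Pi|^2=P$ and
$\Pi\equiv1\bmod\vartheta$.

\smallskip
{\em Step 2: the choice of $E$.} As $\ell_i\geq7$, there is a non-zero residue
$\lambda_i$ modulo $\ell_i$ with $\lambda_i^2\not\equiv3N$. We require that
\begin{equation}
E\equiv\lambda_i+3N\lambda_i^{-1}\bmod\ell_i,\qquad1\leq i\leq\kappa.
\label{eq:E}
\end{equation}
Then $\lambda^2-E\lambda+3N$ has two distinct roots modulo each $\ell_i$. By
inclusion--exclusion, the number of integers
$E\in[\sqrt{12N}+1,\sqrt{12N}+1+N^\eta]$ which satisfy \eqref{eq:E} and are
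coprime to $6N$ is
\begin{equation*}
\frac{N^\eta}P\prod_{p\mid6N}\left(1-\frac1p\right)+O(\tau(6N))\gg N^{\eta/2},
\end{equation*}
where $\tau$ is the divisor function. At most $\tau(12N)$ of them make
$m=E^2-12N$ a square, and we fix one of the others. Then
\begin{equation*}
N^{1/2}\leq m\ll N^{1/2+\eta},\qquad\gcd(m,3NP)=1.
\end{equation*}

\smallskip
{\em Step 3: congruence conditions.} Let
\begin{equation*}
\mathcal B=\{(\alpha,\beta,\Pi):(\alpha,\beta)\in\mathcal S,\
\Pi\in\mathcal P,\ \Pi\mid\beta\}.
\end{equation*}
A triple inherits its weight and its bad primes from $(\alpha,\beta)$, and the
weight of a set is the sum of the weights of its elements. For squarefree
$n\mid N$ coprime to $6$, let $\mathcal B_n$ be the set of triples which are
bad at all prime factors of $n$. The conditions defining $\mathcal B_n$ are
eigenvector conditions on $K\in\mathcal M$:
\begin{itemize}
\item By Lemma~\ref{lem:S} i), $K$ comes from $\mathcal S$ if and only if
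$K(1,1)^\intercal\equiv0\bmod3$.
\item We have $K\pi_i'=\alpha\pi_i'+\beta\overline{\pi_i'}$. Hence
$\pi_i'\mid\beta$ if and only if $K$ preserves the line
$\pi_i'\OO/\ell_i\OO$, i.e., if and only if
$K\pi_i'\equiv\lambda\pi_i'\bmod\ell_i$ for one of the two roots $\lambda$ of
$\lambda^2-E\lambda+3N$ modulo $\ell_i$.
\item Let $p\mid n$ and $v\in\{1,\zeta,\zeta^2\}$, so that $v^2$ runs through
the cube roots of unity. Then $\beta\equiv v^2\overline\alpha\bmod p$ if and
only if $Kv\equiv Ev\bmod p$. These three cases exclude each other by
Lemma~\ref{lem:S} ii).
\end{itemize}
Let $\nu(n)$ be the number of prime factors of $n$. By the Chinese remainder
theorem, $w(\mathcal B_n)$ is the total of $2^\kappa\cdot2^\kappa\cdot3^{\nu(n)}$
sums as in Proposition~\ref{prop:equi}, each with $q=3Pn$. With
$Y=4^\kappa X/\psi(3P)$ we obtain
\begin{equation}
w(\mathcal B_n)=Y\bigg(\prod_{p\mid n}\frac3{p+1}
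+O_\eta\left((Pn)^{O(1)}N^{-\eta/2}\right)\bigg).
\label{eq:Bn}
\end{equation}
In particular, $w(\mathcal B)\leq2Y$.

\smallskip
{\em Step 4: small primes.} Let $Q$ be the product of the primes $p\mid N$
with $5\leq p\leq4P$, and let $\mathcal B^*$ be the set of triples which are
not bad at any prime factor of $Q$. Since $Q$ has $O(L)$ prime factors,
Mertens' theorem gives
\begin{equation*}
\sigma:=\sum_{p\mid Q}\frac3{p+1}\leq3\log\log L+O(1).
\end{equation*}
Let $J$ be the least odd integer exceeding $\log L$. A divisor $n$ of $Q$ with
$\nu(n)\leq J$ is at most $(4P)^J\leq\exp(O((\log L)^3))=N^{o(1)}$. So
Bonferroni's inequality and \eqref{eq:Bn} show that
\begin{equation*}
\begin{split}
w(\mathcal B^*)&\geq\sum_{n\mid Q,\ \nu(n)\leq J}\mu(n)\,w(\mathcal B_n)\\
&\geq Y\bigg(\prod_{p\mid Q}\left(1-\frac3{p+1}\right)
-\sum_{j>J}\frac{\sigma^j}{j!}-N^{-\eta/2+o(1)}\bigg).
\end{split}
\end{equation*}
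As $3/(p+1)\leq1/2$, the product is at least $e^{-2\sigma}\gg(\log L)^{-6}$.
Since $J\geq e^2\sigma$, the sum over $j$ is $O(e^{-J})=O(1/L)$. Hence
\begin{equation}
w(\mathcal B^*)\gg Y(\log L)^{-6}.
\label{eq:small}
\end{equation}

\smallskip
{\em Step 5: large primes.} If $(\alpha,\Pi\gamma,\Pi)$ lies in $\mathcal B$
for one $\Pi\in\mathcal P$, then it does so for all of them, because the norm
of $\Pi$ and its class modulo $\vartheta$ are fixed. Thus $\mathcal B$ is a
disjoint union of families
\begin{equation*}
\{(\alpha,\Pi\gamma,\Pi):\Pi\in\mathcal P\}.
\end{equation*}
The weight depends only on $\alpha$, so it is constant on each family.

Let $p>4P$ be a prime factor of $N$. We claim that at most three members of a
family are bad at $p$. Since $p\nmid E$ and $p$ is unramified in $\OO$, some
prime ideal $\mathfrak p$ above $p$ does not contain $\overline\alpha$.
Suppose that
$\Pi\gamma\equiv\Pi'\gamma\equiv\omega\overline\alpha\bmod p$ with the same
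cube root of unity $\omega$. Then $\gamma\notin\mathfrak p$, and so
$\Pi-\Pi'\in\mathfrak p$. Hence $p$ divides $|\Pi-\Pi'|^2\leq4P$, which forces
$\Pi=\Pi'$ and proves the claim.

There are at most $L$ such primes. The triples which are bad at one of them
therefore have total weight at most
\begin{equation}
3L\,2^{-\kappa}\,w(\mathcal B)\leq6\,YL^{-2}.
\label{eq:large}
\end{equation}

\smallskip
Comparing \eqref{eq:small} with \eqref{eq:large}, we find a pair
$(\alpha,\beta)\in\mathcal S$ of positive weight which is not bad at any prime
$p\geq5$. By \eqref{eq:support},
\begin{equation*}
|b|\leq m^{\frac49+\eta}\ll N^{(\frac12+\eta)(\frac49+\eta)}
\leq N^{\frac29+\eta}.
\end{equation*}
Since $E/2=\sqrt{3N}+O(N^\eta)$, Lemma~\ref{lem:reduction} gives
$D(N)\leq\sqrt{3N}+O(N^{2/9+\eta})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}] Choose $s$ with
$\diam(N,s)=D(N)$. By \eqref{eq:kannan}, the covering has density
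$(D(N)+2)^2/(2N)$, and Theorem~\ref{thm:main} applies.
\end{proof}

We remark that the exponent $2/9$ comes only from Lemma~\ref{lem:periods}.
Under the generalized Lindel\"of hypothesis and the Ramanujan conjecture, the
factor $m^{5/6}T+m^{7/8}$ in that lemma becomes $m^{1/2}T$. One may then take
$R=m^{-1/6+\eta}$, and the same proof gives
$D(N)=\sqrt{3N}+O_\eps(N^{1/6+\eps})$.

\end{document}
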